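\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\M{\mathcal M}
\def\WS{\mathcal S}
\def\D{\mathcal D}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}
\title{Cluster structures on separated collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin and Postnikov asked for which uniform oriented matroids $\M$ the maximal by size $\M$-separated collections are clusters in a cluster algebra. We answer this question. In rank at least $2$, they are clusters if and only if $\M$ is \emph{pure}, that is, $\M$ has rank $2$, has corank at most $1$, or is the alternating oriented matroid of rank $3$.

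The obstruction rules out every system of exchange relations $xx'=P$ in which $P$ is a polynomial in the remaining variables and is divisible by none of them. It applies to each nontrivial mutation-closed domain separately.

For the alternating oriented matroid of rank $3$, we show that all such relations are three-term Pl\"ucker relations up to constants.
\end{abstract}

\maketitle

\section{Introduction}

In 2006, Scott~\cite{Scott} proved that the coordinate ring of the Grassmannian is a \emph{cluster algebra}~\cite{FZ}. Oh, Postnikov, and Speyer~\cite{OPS} later showed that every maximal \emph{weakly separated} collection of $k$-element sets labels one of its clusters. The \emph{strongly separated} collections of Leclerc and Zelevinsky~\cite{LZ} play the same role for the flag variety.

Galashin and Postnikov~\cite{GP} placed both examples in one framework by defining \emph{$\M$-separated collections} for an oriented matroid $\M$. When $\M$ is realizable, the largest ones are the vertex sets of fine zonotopal tilings. When $\M$ is uniform, a flip of a tiling replaces a single vertex, just as a mutation replaces a single cluster variable. They asked in \cite[Remark~5.10]{GP} for which uniform $\M$ these collections are the clusters of a cluster algebra. They also observed that \emph{mutation-closed domains} give further examples of purity, one of them shaped like an icosahedron.

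\medskip

In this paper, we answer their question, both for the whole Boolean cube and for its domains. In rank at least $2$, a cluster structure exists exactly when $\M$ is pure. Purity is not an evident necessary condition, since a cluster algebra may have many clusters that are not labeled by sets, as the Grassmannian already shows.

We work with \emph{exchange systems}, in which the product of two exchanged variables may be any polynomial in the common variables that is divisible by none of them. We assume neither binomiality, nor positivity, nor the Laurent phenomenon. The result is a rigidity statement: \emph{in rank at least $3$ and corank at least $2$, the only exchange relations are the three-term Pl\"ucker relations, up to constants}.

\medskip

Several earlier works are close to ours. Henriques and Speyer~\cite{HS} constructed the cube recurrence on rhombus tilings, an exchange system with trinomial relations. Like them, we test consistency on the cycle of flips in corank $2$. Adler, Bobenko, and Suris~\cite{ABS} classified consistent equations of octahedron type; there the variables entering each equation are prescribed, whereas we have to determine them. Oppermann and Thomas~\cite{OT} found tropical exchange relations for triangulations of even-dimensional cyclic polytopes. Their direct detropicalization is known to fail, see~\cite{Williams}. The valuations we use are the denominator vectors of~\cite{FZ}, whose independence of the chosen cluster was studied in~\cite{CP,CL}.

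Our results have limits. We do not treat non-uniform oriented matroids, whose flips can move several vertices at once. We do not treat exchange relations with monomial denominators, which occur in Laurent phenomenon algebras~\cite{LP}. We also do not settle the conjectures of~\cite{GP} on forbidden minors and on the sizes of collections inside domains.

\medskip

The paper is organized as follows. Section~\ref{sec:def} contains the definitions, Section~\ref{sec:ex} the known examples, and Section~\ref{sec:ops} some operations on exchange systems. The main results are stated in Section~\ref{sec:main}. We treat corank $2$ in Section~\ref{sec:corank} and rank $3$ in Section~\ref{sec:rank3}, and finish the classification in Section~\ref{sec:class}.

\section{Separation, flips, and exchange systems}\label{sec:def}

Throughout, $\M$ is a uniform oriented matroid of rank $d\geq1$ on a set $E$ of size $n$. Thus every $(d+1)$-element subset of $E$ supports exactly one pair of opposite circuits. We refer to~\cite{Book} for background. We write $Rab$ for $R\cup\{a,b\}$ and $136$ for $\{1,3,6\}$.

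\subsection{Separation}

A set $I\subset E$ \emph{orients} a circuit $X=(X^+,X^-)$ if $X^+\subset I$ and $X^-\cap I=\emptyset$. Two sets are \emph{$\M$-separated} if there is no circuit $X$ such that one of them orients $X$ and the other orients $-X$. A \emph{maximal collection} is a family of pairwise $\M$-separated sets of the largest possible size. We call $\M$ \emph{pure} if every family of pairwise $\M$-separated sets lies in a maximal collection.

\begin{theorem}[{\cite[Theorem~7.2]{GP}}]\label{thm:GP}
Maximal collections have size $\sum_{i\leq d}\binom ni$. They are in bijection with the one-element liftings of $\M$ in general position. A lifting assigns a sign to every circuit, and its collection consists of the sets that orient only positive circuits.
\end{theorem}

A set is \emph{frozen} if it orients no circuit. Frozen sets lie in every maximal collection. They are the positive parts of the topes of $\M$. Hence, by the standard count of topes, exactly $\sum_{i<d}\binom{n-1}{i}$ of them contain a given element, and equally many avoid it.

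A \emph{flip} is a pair $\{I,J\}$ such that $(I-J,J-I)$ is a circuit. Its \emph{support} is $C=I\triangle J$, and its \emph{cube} is the family of all sets that agree with $I$ outside $C$. Flips are the edges of the \emph{mutation graph} on $2^E$. A \emph{mutation-closed domain} is a union of connected components of this graph. We call a domain \emph{nontrivial} if it contains a non-frozen set.

\subsection{Corank 2}

All uniform oriented matroids with $n=d+2$ are isomorphic. The following description is \cite[Lemma~7.14]{GP}. In the labeling used there, $T_j=[1,j]$ and $T_{n+j}=[j+1,n]$ for $0\leq j<n$.

\begin{lemma}\label{lem:cork}
Let $n=d+2$ and put $N=n-1$. The non-frozen sets $T_j$ and the circuits $X_j$ can be indexed by $j\in\Z/2n$ so that the following hold.
\begin{enumerate}
\item $X_{j+n}=-X_j$, and $T_j$ orients exactly $X_j$ and $X_{j+1}$.
\item The neighbors of $T_j$ in the mutation graph are $T_{j+N}$ and $T_{j-N}$.
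\item The frozen sets together with $T_j,\dots,T_{j+N-1}$ form a maximal collection $\WS_j$.
\end{enumerate}
\end{lemma}

Since $2N\equiv-2\pmod{2n}$, the component of $T_j$ contains all the sets $T_{j+2i}$. If $n$ is even it contains all non-frozen sets, and if $n$ is odd it contains only these.

\begin{corollary}\label{cor:meets}
For any uniform $\M$, the component of a non-frozen set contains a flip with any prescribed $(d+1)$-element support.
\end{corollary}
\begin{proof}
Suppose the component contains a flip with support $C$, and let $e\notin C$. Applying Lemma~\ref{lem:cork} to $\M|_{C\cup e}$, we find flips in the component with every support inside $C\cup e$. Now change the support one element at a time.
\end{proof}

\subsection{Cluster structures and exchange systems}

Let $\D$ be a mutation-closed domain.

\begin{definition}
A \emph{cluster structure} on $\D$ consists of a cluster algebra of geometric type, an injective map $I\mapsto x_I$ from $\D$ to its cluster and coefficient variables, and a fixed set $Z$ of further such variables. We require that $Z\sqcup\{x_I\mid I\in\WS\cap\D\}$ be an extended cluster for every maximal collection $\WS$.
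\end{definition}

\begin{definition}
An \emph{exchange system} on $\D$ consists of a field $\F$ and elements $x_I$ of an extension of $\F$, one for each non-frozen $I\in\D$. The \emph{variables of $\WS$} are the $x_I$ with $I\in\WS\cap\D$ non-frozen. We require the following.
\begin{enumerate}
\item[(E1)] The variables of every maximal collection are algebraically independent over $\F$.
\item[(E2)] If one maximal collection is obtained from another by replacing $I\in\D$ with $J\in\D$, then $x_Ix_J$ is a polynomial over $\F$ in their common variables, and it is divisible by none of them.
\end{enumerate}
We call this polynomial the \emph{exchange polynomial}.
\end{definition}

\begin{lemma}\label{lem:cluster}
Every cluster structure on $\D$ gives an exchange system on $\D$.
\end{lemma}
\begin{proof}
Let $\F$ be generated over $\mathbb Q$ by $Z$ and by the $x_I$ with $I$ frozen. Then (E1) is clear. By \cite[Theorems~4 and~5]{GSV}, a seed of geometric type is determined by its cluster, and two clusters that differ in one variable are related by a mutation. So $x_Ix_J$ is a sum of two monomials with no common variable, which gives (E2).
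\end{proof}

\section{Motivating examples}\label{sec:ex}

Let $C^{n,d}$ be the alternating oriented matroid. Separation for $C^{n,2}$ is strong separation. The oriented matroid $C^{n,3}$ is realized by the vertices of a convex $n$-gon. Its frozen sets are the cyclic intervals, and for sets of equal size its separation is weak separation. See \cite[Section~3]{GP} and~\cite{Galashin}.

\begin{proposition}\label{prop:examples}
There is a cluster structure on $2^E$ if $n\leq d+1$, if $d=2$, if $\M$ is isomorphic to $C^{n,3}$, and if $(d,n)=(1,3)$.
\end{proposition}
\begin{proof}
If $n=d$, all sets are frozen. If $n=d+1$, there are two non-frozen sets and two maximal collections, and we take a cluster algebra of type $A_1$.

Every maximal weakly separated collection in $\binom{[n]}k$ has size $k(n-k)+1$ and labels an extended cluster of $Gr_{k,n}$~\cite{Scott,OPS}. Since
\[\sum_{k=0}^n\bigl(k(n-k)+1\bigr)=\sum_{i\leq3}\binom ni,\]
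a maximal collection for $C^{n,3}$ consists of one such collection for each $k$. It therefore labels an extended cluster in the product of these cluster algebras.

A uniform oriented matroid of rank $2$ is isomorphic to $C^{n,2}$. Its maximal collections are maximal weakly separated collections in $2^{[n]}$. The padding construction of~\cite{OPS}, see \cite[Section~3.4]{GP}, turns them into maximal weakly separated collections in $\binom{[2n]}n$ after one fixed family is added. That family gives the set $Z$.

For $(d,n)=(1,3)$, the maximal collections are the maximal chains of subsets. Their non-frozen parts are the edges of the hexagon $1,12,2,23,3,13$, which are the clusters of type $B_2$.
\end{proof}

\section{Simple operations on exchange systems}\label{sec:ops}

Relabeling and reorienting $\M$ carry exchange systems to exchange systems. So does \emph{complementation}, which replaces every set $I$ by $E-I$.

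\subsection{Commuting flips}

\begin{lemma}\label{lem:commute}
Let $\WS$ and $\WS'$ be maximal collections that differ by a flip $\{K,K'\}$. Suppose that a flip $\{I,J\}\subset\D$ can be performed in both, with $I\in\WS\cap\WS'$. Then the two exchange polynomials for $x_Ix_J$ are equal, and they involve neither $x_K$ nor $x_{K'}$.
\end{lemma}
\begin{proof}
If $K\notin\D$, then $\WS$ and $\WS'$ have the same variables. Otherwise $x_{K'}=Q/x_K$, where $Q\neq0$ is a polynomial in the common variables. View $x_Ix_J$ as a Laurent polynomial in $x_K$ over the field generated by the common variables. One exchange polynomial contributes only nonnegative powers of $x_K$, and the other only nonpositive powers. So both are free of the flipped variable, and they agree by (E1).
\end{proof}

\subsection{Restriction}

\begin{lemma}\label{lem:restrict}
Let $A\subset E$ with $|A|\geq d+1$, and let $R\subset E-A$. There is a family $\mathcal Z$ such that
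\[\mathcal Z\sqcup\{I\cup R\mid I\in\WS\}\]
is a maximal collection for $\M$ whenever $\WS$ is one for $\M|_A$.

Consequently, an exchange system on $\D$ gives an exchange system $I\mapsto x_{I\cup R}$ on the domain $\{I\subset A\mid I\cup R\in\D\}$ for $\M|_A$. If $\D$ is nontrivial, then $R$ can be chosen so that this domain is nontrivial.
\end{lemma}
\begin{proof}
By induction, it is enough to find $\mathcal Z$ when $E-A=\{e\}$. If $e\notin R$, let $\mathcal Z$ consist of the frozen sets of $\M$ that contain $e$. If $e\in R$, take those that avoid $e$. The resulting family is $\M$-separated and has size
\[\sum_{i\leq d}\binom{n-1}i+\sum_{i<d}\binom{n-1}i=\sum_{i\leq d}\binom ni .\]

For the second claim, adjoin to $\F$ the variables indexed by $\mathcal Z$ and by the sets $I\cup R$ with $I$ frozen in $\M|_A$. These belong to all the collections just constructed, so (E1) and (E2) persist. The last claim follows from Corollary~\ref{cor:meets}.
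\end{proof}

\section{Main results}\label{sec:main}

Our first theorem answers the question of \cite[Remark~5.10]{GP}.

\begin{theorem}\label{thm:main}
Let $\M$ be a uniform oriented matroid of rank $d\geq2$ on $n$ elements. The following are equivalent:
\begin{enumerate}
\item there is a cluster structure on $2^E$;
\item there is an exchange system on $2^E$;
\item $\M$ is pure;
\item $d=2$, or $n\leq d+1$, or $\M$ is isomorphic to $C^{n,3}$.
\end{enumerate}
If $d=1$, there is a cluster structure on $2^E$ if and only if $n\leq3$.
\end{theorem}

The equivalence of (3) and (4) is \cite[Theorem~5.8]{GP}. Passing to a domain produces no new examples.

\begin{theorem}\label{thm:domains}
Suppose that $d\geq3$, that $n\geq d+2$, and that $\M$ is not isomorphic to $C^{n,3}$. Then no nontrivial mutation-closed domain for $\M$ carries an exchange system.
\end{theorem}

This applies to the icosahedral domain of \cite[Example~7.7]{GP}, even though that domain is pure. It also applies to the domain $\binom{[n]}{m+1}$ for $C^{n,2m+1}$ when $m\geq2$ and $n\geq2m+3$. The flips in this domain are the exchanges of intertwining tuples studied in~\cite{OT}.

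In the remaining case of rank $3$, the shape of the relations is forced.

\begin{theorem}\label{thm:rigid}
Let $n\geq5$, and consider an exchange system on a mutation-closed domain $\D$ for $C^{n,3}$. Put $x_I=1$ for frozen $I$. Let $\{Rac,Rbd\}\subset\D$ be a flip, with $a,b,c,d$ in cyclic order. Then each of $Rab$, $Rbc$, $Rcd$, $Rad$ is frozen or lies in $\D$, and
\[x_{Rac}\,x_{Rbd}=\alpha\,x_{Rab}\,x_{Rcd}+\beta\,x_{Rad}\,x_{Rbc}\]
for some nonzero $\alpha,\beta\in\F$.
\end{theorem}

No such statement holds in rank $2$, where the cube recurrence~\cite{HS} gives a different exchange system.

\section{The corank 2 case}\label{sec:corank}

Let $v$ be a valuation, trivial on $\F$, on the field generated by the variables of a maximal collection $\WS$. Call $v$ \emph{monomial for $\WS$} if its value on every nonzero polynomial in these variables is the minimum of its values on the monomials of that polynomial.

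\begin{lemma}\label{lem:monomial}
If $v$ is monomial for $\WS$, and $\WS'$ differs from $\WS$ by a flip, then $v$ is monomial for $\WS'$.
\end{lemma}
\begin{proof}
We may assume that the flip $\{I,J\}$ lies in $\D$, with $I\in\WS$ and $x_Ix_J=P$. A polynomial in the variables of $\WS'$ has the form
\[g=\sum_i g_i\,x_J^i=\sum_i g_iP^ix_I^{-i},\]
where the $g_i$ are polynomials in the common variables. Different summands contain different powers of $x_I$. Hence $v(g)=\min_i\bigl(v(g_i)+i\,v(x_J)\bigr)$, and each $v(g_i)$ is the minimum over the monomials of $g_i$.
\end{proof}

\begin{proposition}\label{prop:corank}
Let $n=d+2$, and consider an exchange system on a nontrivial domain $\D$, with $d\geq3$. Then $d=3$. Moreover, writing $x_j=x_{T_j}$, for every $T_j\in\D$ we have
\[x_jx_{j+4}=a+b\,x_{j+2}\]
with nonzero $a,b\in\F$ depending on $j$.
\end{proposition}
\begin{proof}
Put $N=d+1\geq4$, so that indices are taken modulo $2N+2$. Let $L$ be the set of $j$ with $T_j\in\D$. By Lemma~\ref{lem:cork}, either $L$ contains all indices, or $N$ is even and $L$ is a parity class. For $j\in L$, the passage from $\WS_j$ to $\WS_{j+1}$ gives
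\begin{equation}\label{eq:cycle}
x_jx_{j+N}=P_j,\qquad P_j\in\F[x_i\mid j<i<j+N,\ i\in L].
\end{equation}
Below, all indices are understood to lie in $L$. After a shift, $0\in L$.

Let $v$ be the order of vanishing in $x_0$, computed in the variables of $\WS_0$. Thus $v(x_0)=1$ and $v(x_i)=0$ for $0<i<N$. By Lemma~\ref{lem:monomial}, $v$ is monomial for every $\WS_j$.

Apply \eqref{eq:cycle} for $j=-1,-2,\dots,-(N-1)$ in turn. Since $x_0$ does not divide $P_j$, we get $v(P_j)=0$ and hence $v(x_j)=0$. The relations for $j=0$ and $j=-N$ give $v(x_N)=v(x_{-N})=-1$. If $1\in L$, the relation for $j=1$ gives $v(x_{N+1})=v(P_1)\leq0$. Since $-N\equiv N+2$, we have found that
\[v(x_0)=1,\qquad v(x_N)=v(x_{N+2})=-1,\qquad v(x_{N+1})\leq0,\]
and that all other $v(x_i)$ vanish.

Let $3\leq s\leq N-1$. Then $v(P_s)=v(x_s)+v(x_{s+N})=0$, and every variable allowed in $P_s$ has nonpositive valuation. So $P_s$ involves neither $x_N$ nor $x_{N+2}$. The same argument can be started at any index of $L$ in place of $0$. Therefore
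\begin{equation}\label{eq:absent}
P_j\text{ involves neither }x_{j+N-s}\text{ nor }x_{j+N-s+2}
\end{equation}
whenever $j,\,j-s\in L$ and $3\leq s\leq N-1$.

If $L$ contains all indices, \eqref{eq:absent} excludes $x_{j+t}$ for all $t\in[1,N-3]\cup[3,N-1]$. If $L$ is a parity class, it excludes all even $t\in[2,N-4]\cup[4,N-2]$. In either case, for $N\geq5$ every $P_j$ is constant. But $v(P_2)=v(x_2)+v(x_{N+2})=-1$, a contradiction.

So $N=4$, and $P_j\in\F[x_{j+2}]$. The equalities $v(P_2)=v(x_4)=-1$ show that $P_2$ has degree $1$. By shifting, so does every $P_j$. Its constant term is nonzero by (E2).
\end{proof}

For $d=3$ and $n=5$, the non-frozen sets form two $5$-cycles in the mutation graph. We call them \emph{pentagons}. The vertex opposite to the edge $\{T_j,T_{j+4}\}$ is $T_{j+2}$.

\begin{corollary}\label{cor:pentagon}
The edges $f$ of a pentagon in $\D$ have nonzero labels $b_f\in\F$ with the following property. If $f=\{I,J\}$ has opposite vertex $O$ and neighboring edges $f',f''$, then
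\begin{equation}\label{eq:pentagon}
x_Ix_J=b_f\,x_O+b_{f'}b_{f''}.
\end{equation}
\end{corollary}
\begin{proof}
Write the relations as $y_{k-1}y_{k+1}=a_k+b_ky_k$ for $k\in\Z/5$. Computing $y_3$ from $y_0,y_1$ through $y_2$, and also through $y_4$, we get
\[y_0y_1y_3=a_2y_0+b_1b_2y_1+a_1b_2=b_0b_4y_0+a_4y_1+a_0b_4.\]
Since $y_0,y_1$ are algebraically independent, $a_2=b_0b_4$. By symmetry, $a_k=b_{k-2}b_{k+2}$ for all $k$.
\end{proof}

\section{The rank 3 case}\label{sec:rank3}

In this section, $\M$ is a realizable uniform oriented matroid of rank $3$ with an exchange system on $\D$.

Let $f=\{I,J\}\subset\D$ be a flip with support $C$, and let $e\notin C$. Take the pentagon of $\M|_{C\cup e}$ through the restriction of $f$, and add $I-(C\cup e)$ to each of its vertices. This gives a pentagon $\Pi(f,e)$ in $\D$. By Lemma~\ref{lem:restrict} and Corollary~\ref{cor:pentagon}, its exchange polynomials have the form \eqref{eq:pentagon}. The labels are now nonzero polynomials in the variables that stay fixed around the pentagon.

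\subsection{Locality}

We first show that the different pentagons through $f$ give the same polynomial.

\begin{proposition}\label{prop:local}
There is a polynomial $P_f$, involving only variables indexed by the cube of $f$, that is the exchange polynomial of $f$ in every pentagon $\Pi(f,e)$.
\end{proposition}
\begin{proof}
Realize $\M$ by vectors in $\R^3$. For each circuit $Y$, choose a linear dependence $\alpha_Y\in\R^E$ with sign vector $Y$. We may assume that three of these, with distinct supports, are linearly dependent only if the supports lie in a $5$-element set. Indeed, in a dependent triple each element of the union lies in at least two supports. If the union has more than five elements, then it has six, and the complements of the supports in it are three disjoint pairs. The dependence then says that the three lines through these pairs are concurrent. A small perturbation prevents this.

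Call the hyperplanes $\alpha_Y^\perp\subset\R^E$ \emph{walls}. For $h$ on no wall, let $\WS(h)$ consist of the sets $K$ such that $\langle h,\alpha_Y\rangle>0$ for every circuit $Y$ oriented by $K$. By Theorem~\ref{thm:GP}, applied to the lifting with heights $h$, this is a maximal collection.

\emph{Large coordinates.} Suppose $h_e$ is positive and very large. Then $\WS(h)$ contains $K\cup e$ for every $K\in\WS(h|_{E-e})$. By counting, it is the collection built in Lemma~\ref{lem:restrict} for $R=\{e\}$. In particular, all its non-frozen sets contain $e$. A very negative $h_e$ corresponds in the same way to $R=\emptyset$.

\emph{Crossing a wall.} Let $X$ be a circuit with support $C$. Let $h$ lie on $H=\alpha_X^\perp$ and on no other wall, and let $h^\pm$ be nearby points on the two sides. The collections $\WS(h^+)$ and $\WS(h^-)$ are distinct and have equal size. A set that lies in only one of them orients $X$ or $-X$.

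Fix $e\notin C$ and write $X=X_j$ in $\M|_{C\cup e}$. The two sets orienting $X$ there are $T_{j-1}$ and $T_j$. They differ in $e$, and they also orient $X_{j-1}$ and $X_{j+1}$, respectively. Since $\alpha_{X_j}$ is a positive combination of $\alpha_{X_{j-1}}$ and $\alpha_{X_{j+1}}$, these two forms have opposite signs at $h$. So exactly one of the two sets is allowed by $h^+$. Its flip along $X$ is the set allowed by $h^-$ among those orienting $-X$.

It follows that $\WS(h^+)$ and $\WS(h^-)$ differ by one flip with support $C$. Whether $e$ lies in the two flipped sets is decided by the sign of one linear form on $H$. Thus the points $h$ that give our flip $f$ are the generic points of an open convex cone $H_f\subset H$. No wall of another circuit inside a set $C\cup e$ meets $H_f$.

\emph{Moving inside $H_f$.} By our choice of realization, the walls that meet $H_f$ cut it in distinct hyperplanes. So any two generic points of $H_f$ are joined by a path in $H_f$ that crosses one wall at a time. At each crossing, $\WS(h^+)$ changes by a flip while $f$ stays available. By Lemma~\ref{lem:commute}, the exchange polynomial of $f$ is the same for all generic $h\in H_f$. Call it $P_f$.

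The two collections between which $f$ is performed in $\Pi(f,e)$ have the form $\WS(h^\pm)$. To see this, choose $h$ on $C\cup e$ in the appropriate wall, and extend it by coordinates of rapidly increasing size. So $P_f$ is the exchange polynomial in $\Pi(f,e)$.

Finally, for $e\notin C$ we can make $|h_e|$ very large while staying in $H_f$. Then all non-frozen sets of $\WS(h^+)$ agree with $I$ at $e$. Hence every variable of $P_f$ is indexed by the cube of $f$.
\end{proof}

The labels in \eqref{eq:pentagon} are nonzero and do not involve $x_O$, so no cancellation occurs there. This gives the rules that we use from now on.

\begin{corollary}\label{cor:rules}
Let $f$ be an edge of a pentagon, with opposite vertex $O$ and neighboring edges $f',f''$.
\begin{enumerate}
\item $P_f$ has degree $1$ in $x_O$, with coefficient $b_f$.
\item If $x_K$ occurs in $b_f$, then $K$ lies in the cubes of $f$, $f'$, and $f''$.
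\item If $x_K$ occurs in $P_f$ and $K\neq O$, then $K$ lies in the cube of $f'$ or of $f''$.
\end{enumerate}
\end{corollary}

\subsection{A pentagon with an interior point}

\begin{proposition}\label{prop:six}
Let $\M$ be given by the vertices $1,\dots,5$ of a convex pentagon, in cyclic order, and an interior point $6$ in general position. Then no nontrivial domain carries an exchange system.
\end{proposition}
\begin{proof}
Suppose that $\D$ does. The \emph{ear} at $i$ is the triangle with vertices $i-1,i,i+1$, where indices are taken modulo $5$. The point $6$ lies in no ear, in one ear, or in two adjacent ears.

If $6$ is outside the ear at $i$, it is inside the quadrilateral formed by the other four vertices. Name them $a,b,c,d$ in cyclic order so that $6$ lies in the triangles $abc$ and $abd$. Up to sign, the circuits avoiding $i$ are
\[(ac,bd),\quad(ac,d6),\quad(bd,c6),\quad(abc,6),\quad(abd,6).\]
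They give two pentagons, whose vertices in cyclic order are
\begin{gather}
ac,\quad bd,\quad c6,\quad abcd,\quad d6;\label{eq:even}\\
bd6,\quad ac6,\quad abd,\quad 6,\quad abc.\label{eq:odd}
\end{gather}
Flips preserve the parity of the size of a set. We distinguish four cases.

\medskip
\emph{Case 1: $\D$ contains a non-frozen set of even size.} We may assume that $6$ is outside the ear at $5$. By Corollary~\ref{cor:meets}, $\D$ contains $13$ or $1356$. After complementation if necessary, it contains $f=\{13,24\}$.

By \eqref{eq:even}, $x_{1234}$ occurs in $P_f$. The other pentagon through $f$ consists of the five diagonals. In it, the opposite vertex is $14$, and the neighbors of $f$ are $\{13,25\}$ and $\{24,35\}$. Their cubes consist of the subsets of $1235$ and of $2345$. Neither contains $1234$, contradicting Corollary~\ref{cor:rules}(3).

\medskip
In the remaining cases, $\D$ contains a non-frozen set of odd size. As before, we may assume that $136\in\D$. Then $\D$ contains the pentagon
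\[136,\quad246,\quad356,\quad146,\quad256.\]
Let $f_i$ be its edge with support $\{1,\dots,5\}-i$. Write $P_i$ and $b_i$ for the polynomial and the label of $f_i$. The cube of $f_i$ consists of the sets that contain $6$ and avoid $i$, and
\[P_i=b_i\,x_{\{i-1,\,i+1,\,6\}}+b_{i-1}b_{i+1}.\]
Put $z=x_6$. If $6$ is outside the ear at $i$, then \eqref{eq:odd} is the second pentagon through $f_i$, so $P_i$ has degree $1$ in $z$.

\medskip
\emph{Case 2: $6$ lies in no ear.} Let $m_i$ be the degree of $b_i$ in $z$. Then
\[\max(m_i,\;m_{i-1}+m_{i+1})=1\quad\text{for all }i.\]
So no two indices at distance $2$ have $m_i>0$. The indices with $m_i>0$ therefore lie in some $\{j,j+1\}$, and the equation fails for $i=j+3$.

\medskip
\emph{Case 3: $6$ lies in two ears}, say at $1$ and $2$. The variable $x_{356}$ occurs in $P_4$. The second pentagon through $f_4=\{136,256\}$ is \eqref{eq:odd} with $(a,b,c,d)=(1,2,3,5)$. In it, the neighbors of $f_4$ are $\{136,125\}$ and $\{256,123\}$. Every set in the first cube contains $1$, and every set in the second contains $2$. The set $356$ lies in neither, contradicting Corollary~\ref{cor:rules}(3).

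\medskip
\emph{Case 4: $6$ lies in one ear}, say at $1$. Then $6,2,3,4,5$ are in convex position, and the second pentagon through $f_1=\{246,356\}$ is
\[246,\quad356,\quad245,\quad346,\quad235.\]
Hence $P_1$ involves $w=x_{346}$. The cubes of the two neighbors of $f_1$ in this pentagon consist of sets containing $5$ and $2$, respectively. So $P_1$ does not involve $z$.

Since $P_1=b_1x_{256}+b_5b_2$, none of $b_1,b_2,b_5$ involves $z$. The set $346$ lies in neither the cube of $f_3$ nor that of $f_4$. By Corollary~\ref{cor:rules}(2), $w$ occurs in neither $b_2$ nor $b_5$. So $w$ occurs in $b_1$.

Now $P_5=b_5x_{146}+b_4b_1$ has degree $1$ in $z$. Its coefficient of $z$ is thus a nonzero multiple of $b_1$, and it involves $w$. This coefficient is the label of $f_5$ in its second pentagon, which is \eqref{eq:odd} with $(a,b,c,d)=(4,1,2,3)$. There $\{136,124\}$ is a neighbor of $f_5$, and every set in its cube contains $1$. Since $1\notin346$, this contradicts Corollary~\ref{cor:rules}(2).
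\end{proof}

\subsection{The convex polygon}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $f=\{Rac,Rbd\}$. If $e\notin R$, the vertices of $\Pi(f,e)$ are obtained by adding to $R$ the diagonals of the convex pentagon on $a,b,c,d,e$. We call this a pentagon \emph{of the first kind}. If $e\in R$, we obtain the complement of such a pentagon, which we call a pentagon \emph{of the second kind}. The vertex opposite to $f$ is $Rab$ in two situations: when $e\notin R$ lies in the arc $(a,b)$, and when $e\in R$ lies in the arc $(c,d)$.

Consider a pentagon $\Pi$ of the first kind in $\D$, given by $R$ and points $p,q,r,s,t$ in cyclic order. Write $b_{pq}$ for the label of the flip whose support omits $s$, and similarly for the other sides. Then \eqref{eq:pentagon} becomes
\begin{equation}\label{eq:ptolemy}
x_{Rpr}\,x_{Rqt}=b_{pq}\,x_{Rrt}+b_{qr}\,b_{tp},
\end{equation}
together with its rotations.

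By Corollary~\ref{cor:rules}(2), the variables of $b_{pq}$ are indexed by sets $R\cup Y$ with $Y\subset\{p,q\}$. So each variable of an exchange polynomial in $\Pi$ is indexed by a set with at most two elements in the support of that flip. By complementation, in a pentagon of the second kind each such set has at least two elements in the support. If $R\neq\emptyset$, every flip of $\Pi$ also lies in a pentagon of the second kind. If $R=\emptyset$, sets of size at most $1$ are frozen. In both cases, $b_{pq}$ is a polynomial in $x_{Rpq}$ alone. The corresponding statement for the second kind follows by complementation.

We claim that if $Rpq$ is not frozen, then it lies in $\D$ and $b_{pq}$ is a constant multiple of $x_{Rpq}$. Let $g$ be the flip $\{Rpr,Rqt\}$. By \eqref{eq:ptolemy}, $b_{pq}$ is the coefficient of $x_{Rrt}$ in $P_g$.

Suppose first that the arc $(p,q)$ contains some $e\notin R$, or that the arc $(r,t)$ contains some $e\in R$. Then $Rpq$ is the vertex opposite to $g$ in $\Pi(g,e)$, so it lies in $\D$. That pentagon gives
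\[P_g=u(x_{Rrt})\,x_{Rpq}+u'(x_{Rqr})\,u''(x_{Rtp})\]
for some polynomials $u,u',u''$ in one variable. Comparing coefficients of $x_{Rrt}$ proves the claim.

Otherwise, $R$ contains the arc $(p,q)$ and avoids the arc $(r,t)$. Since $Rpq$ is not a cyclic interval, after a reflection we may assume that there are $e'\notin R$ and $e\in R$ with $q,e',e,r$ in cyclic order. The pentagon $\Pi'=\Pi(g,e')$ is of the first kind, with points $p,q,e',r,t$. Since $e\in R$ lies in the arc $(e',t)$, the previous paragraph applies to its side $pq$. So $Rpq\in\D$, and the label $b'_{pq}$ of $\Pi'$ is a constant multiple of $x_{Rpq}$. In $\Pi'$ we have
\[P_g=b'_{tp}\,x_{Rqr}+b'_{pq}\,b'_{rt}.\]
Comparing coefficients of $x_{Rrt}$ again proves the claim.

Thus \eqref{eq:ptolemy} has the form stated in the theorem. Since $n\geq5$, every flip lies in a pentagon. After complementation if necessary, that pentagon is of the first kind.
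\end{proof}

\section{Classification results}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
Suppose that a nontrivial domain carries an exchange system. By Lemma~\ref{lem:restrict}, the same is true for every restriction of $\M$ to at least $d+1$ elements. If $d\geq4$, a restriction to $d+2$ elements contradicts Proposition~\ref{prop:corank}.

Let $d=3$. By \cite[Lemma~11.2 and Theorem~11.5]{GP}, a uniform oriented matroid of rank $3$ that is not isomorphic to $C^{n,3}$ has a six-element restriction isomorphic to one of $\operatorname{IC}(6,3,1)$, $\operatorname{IC}(6,3,2)$, $\operatorname{IC}(6,3,3)$. Each of these is realized by a convex pentagon with an interior point. This contradicts Proposition~\ref{prop:six}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\geq2$. Proposition~\ref{prop:examples} shows that (4) implies (1), Lemma~\ref{lem:cluster} that (1) implies (2), and Theorem~\ref{thm:domains} that (2) implies (4). Conditions (3) and (4) are equivalent by \cite[Theorem~5.8]{GP}.

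Let $d=1$. After a reorientation, the maximal collections are the maximal chains $\emptyset\subset I_1\subset I_2\subset\dots\subset E$. The cases $n\leq3$ are covered by Proposition~\ref{prop:examples}. Suppose that $n\geq4$ and that a cluster structure exists. By~\cite{GSV}, every chain determines a seed, and every flip is a mutation. Let $(B_{ij})$ be the exchange matrix of such a seed, with position $i$ corresponding to $I_i$.

The flips at positions $1$ and $3$ commute, so $B_{13}=0$ by Lemma~\ref{lem:commute}. Flipping $I_1$ gives different sets before and after flipping $I_2$. Since $I\mapsto x_I$ is injective, $B_{12}\neq0$. Similarly, $B_{23}\neq0$. These conclusions hold for every chain.

Mutation at position $2$ must keep $B_{13}=0$, so $B_{12}B_{23}<0$ for every chain. But mutation at position $1$ changes the sign of $B_{12}$ and, since $B_{13}=0$, leaves $B_{23}$ unchanged. This is a contradiction.
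\end{proof}

\end{document}
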